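\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\BCut}{\textsf{BalCutPrune}}
\newcommand{\CutOrLink}{\textsc{CutOrLink}}
\newcommand{\Trim}{\textsc{Trim}}
\title{An Elementary Deterministic Algorithm for Balanced Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Chuzhoy, Gao, Li, Nanongkai, Peng and Saranurak on deterministic balanced cuts. For an $m$-edge graph $G$, any $\phi\in(0,1]$ and any $1\le r\le O(\log m)$, their algorithm finds a cut of at most $(\log m)^{r^2}\phi\vol(G)$ edges that either is balanced or has a large side of conductance at least $\phi$. It takes time $m^{1+O(1/r)+o(1)}(\log m)^{O(r^2)}$.

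We give a short proof of this theorem for the whole range of $\phi$, with the somewhat better running time $m^{1+O(1/r)}(\log m)^{O(r)}$. Our algorithm is built from two textbook tools, ball growing and Even--Shiloach distance labels, and we include proofs of both. It needs no explicit expanders, random walks, sparsifiers, low-stretch trees or approximate maximum flow.
\end{abstract}

\section{Introduction}

In the \textsf{Minimum Balanced Cut} problem, we wish to split the vertices of a graph $G=(V,E)$ into two sets, each holding at least a third of the total volume, while cutting few edges. Here the \emph{volume} $\vol_G(S)$ of a set $S$ is the sum of the degrees of its vertices, and $\vol(G)=\vol_G(V)$. We write $\delta_G(S)$ for the number of edges with exactly one endpoint in $S$. We say that $G$ has \emph{conductance} at least $\phi$ if $\delta_G(S)\ge\phi\cdot\min\{\vol_G(S),\vol_G(V\setminus S)\}$ for all $S\subseteq V$. Balanced cuts are the usual means of decomposing a graph into pieces of high conductance, and many fast graph algorithms begin with such a decomposition.

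The early fast algorithms for the problem were randomized \cite{ST04,KRV09}. Chuzhoy, Gao, Li, Nanongkai, Peng and Saranurak \cite{CGL} gave the first deterministic one with almost-linear running time, and used it to derandomize algorithms for dynamic connectivity, Laplacian systems and flows. Their proof is long. They first obtain a running time that depends polynomially on $1/\phi$. To remove this dependence, they construct spectral sparsifiers, then congestion approximators, then an approximate maximum flow algorithm, and finally a second algorithm for balanced cut.

Several later papers return to this result. Li and Saranurak \cite{LS21} extend it to weighted graphs, with approximation factor $(\log m)^{O(r^4)}$, starting from the sparsifiers of \cite{CGL}. Chuzhoy \cite{Chu23} obtains a polylogarithmic approximation factor by developing further machinery. The simplest approach that we know of is due to Chen, Kyng, Probst Gutenberg and Sachdeva \cite{CKPS23}, who reduce the problem to decremental approximate all-pairs shortest paths. They obtain an $m^{o(1)}$-approximation in time $m^{1+o(1)}/\phi$, and they point out that the data structures they invoke themselves rely on \cite{CGL}. A simpler data structure has since been found \cite{KMZ24}, but substituting it leaves both the $m^{o(1)}$ approximation factor and the factor $1/\phi$. Lastly, the deterministic almost-linear time flow algorithm of \cite{BCK23} would help when $\phi$ is small, but it is itself built on deterministic expander decomposition.

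\subsection{Our Results}

We give a short and self-contained proof of the main theorem of \cite{CGL}, which concerns the following problem. We assume that the input graph has no isolated vertices.

\begin{defn}[\BCut\ \cite{CGL}]
Let $G=(V,E)$ be a graph and let $\phi\in(0,1]$. An \emph{$\alpha$-approximate solution} to the instance $(G,\phi)$ is a partition $(A,B)$ of $V$ with $\delta_G(A)\le\alpha\phi\vol(G)$, for which:
\begin{enumerate}
\item \textbf{(Cut)} $\vol_G(A),\vol_G(B)\ge\vol(G)/3$; or
\item \textbf{(Prune)} $\vol_G(A)\ge\vol(G)/2$, and $G[A]$ has conductance at least $\phi$ (here $B$ may be empty).
\end{enumerate}
\end{defn}

\begin{thm}[Main Result]\label{thm:main}
Given an $m$-edge graph $G$, $\phi\in(0,1]$ and $1\le r\le O(\log m)$, a $(\log m)^{r^2}$-approximate solution to the \BCut\ instance $(G,\phi)$ can be computed deterministically in time $m^{1+O(1/r)}(\log m)^{O(r)}$.
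\end{thm}

This is Theorem~1.2 of \cite{CGL}, where the running time is $m^{1+O(1/r)+o(1)}(\log m)^{O(r^2)}$. We derive it from a decomposition theorem with vertex weights. All weights in this paper are non-negative, and $w(S)=\sum_{v\in S}w(v)$.

\begin{defn}
A weight function $w$ is \emph{$\beta$-linked} in a graph $G=(V,E)$ if
\[\min\{w(S),\,w(V\setminus S)\}\le\beta\cdot\delta_G(S)\qquad\text{for all }S\subseteq V.\]
\end{defn}

\begin{thm}\label{thm:decomp}
For all $m\ge4$ and every integer $1\le r\le O(\log m)$, there is an explicit $\alpha_r=(\log m)^{O(r^2)}$ for which the following holds. Given an $m$-edge graph $G=(V,E)$ with vertex weights $w$, one can deterministically compute a partition of $V$, such that at most $w(V)$ edges join different parts, and $w$ is $\alpha_r$-linked in $G[A]$ for every part $A$. The running time is $m^{1+4/r}(\log m)^{O(r)}$.
\end{thm}

When $w$ is proportional to the degrees, this is an expander decomposition, the form in which \cite{CGL} apply their theorem to dynamic connectivity and to sparsification.

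\subsection{Techniques}

The proof has three steps. Table~\ref{tab} compares its ingredients with those of \cite{CGL}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.19\textwidth}|p{0.43\textwidth}|p{0.27\textwidth}|}
\hline
Task & In \cite{CGL} & Here\\
\hline\hline
Length of the game & entropy of random walks & Lemma~\ref{lem:game}\\
\hline
Matching player & three different algorithms & one greedy algorithm\\
\hline
Cut player & explicit expanders, expander composition, fake edges, pruning at every level, a separate base case & one averaging argument\\
\hline
Induced expanders & degree reduction, an outer game, expander pruning \cite{SW19} & one augmenting-path procedure\\
\hline
Small $\phi$ & sparsifiers, $j$-trees \cite{Mad10}, approximate flows \cite{She13}, flow rounding, dynamic trees, most-balanced cuts & contraction\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
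\end{table}

\paragraph{A balanced cut or a linked set.}
We keep the central idea of \cite{CGL}: split the terminals into $k\approx m^{1/r}$ blocks, and play the cut-matching game of \cite{KRV09,KKOV07} on each block, with a recursive call serving as the cut player. We ask less of the recursion, however. It only has to return a balanced cut or a large \emph{linked set of terminals}, and it never produces an expander subgraph. Once a block has yielded a linked set, we route all terminals to that set. Averaging over the blocks, in the spirit of \cite{Mad10}, then shows that most terminals are linked.

The matching player greedily takes short paths, as in \cite{CK19,CGL}. It controls congestion by raising edge lengths multiplicatively and finds its cut by ball growing, as in \cite{LR99,GK07} and, most closely, \cite{CKPS23}. We postpone the ball growing to the very end, so a request that is only partly routed needs no special treatment. The number of rounds is bounded by a combinatorial potential that accepts partial matchings.

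\paragraph{From a linked set to an induced expander.}
We use a version of the trimming method of Saranurak and Wang \cite{SW19}, in which every boundary edge is saturated, as in a fair cut \cite{LNPS23}. The resulting clusters expand even when their boundary edges are given a large weight. Such \emph{boundary-linked} decompositions are due to Goranci, R\"acke, Saranurak and Tan \cite{GRST21}.

\paragraph{Low conductance.}
The first two steps are only run at conductance about $1/k$ or more, where they are fast. To reach smaller values of $\phi$, we contract the clusters, which divides the number of edges by $k$, and repeat. The fact that contracting boundary-linked clusters roughly preserves cuts is the basis of the expander hierarchy of \cite{GRST21}. That hierarchy was derandomized using \cite{CGL}; we use it in the opposite direction, in order to prove the theorem of \cite{CGL}. This use of contraction, the recursion on linked sets, and the proof of Lemma~\ref{lem:game} are the parts of the argument that we have not seen elsewhere.

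\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the notation and proves the basic tools. The matching player appears in Section~\ref{sec:match} and the cut player in Section~\ref{sec:cut}. Section~\ref{sec:high} treats high conductance, and Section~\ref{sec:low} completes the proofs of Theorems~\ref{thm:decomp} and~\ref{thm:main}. Section~\ref{sec:open} lists two open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and loopless, and parallel edges are allowed. Logarithms are to base $2$, arithmetic on weights has unit cost, and all algorithms are deterministic. For a partition $\cP$ of $V(G)$, we let $e_G(\cP)$ be the number of edges that join different parts. For $A\subseteq V(G)$ and $v\in A$, we let $b_A(v)$ be the number of edges from $v$ to $V(G)\setminus A$. Note that a $\beta$-linked weight function remains $\beta$-linked if its values are decreased.

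A set $T$ of \emph{terminals} is a finite set whose elements are placed at vertices, possibly several at one vertex. For $X\subseteq T$ and $S\subseteq V(G)$, we write $X\cap S$ for the terminals of $X$ placed in $S$, and $X\setminus S$ for the others. We call $X$ $\beta$-linked if the function counting its terminals at each vertex is $\beta$-linked.

\begin{obs}\label{obs:group}
Given a partition of $V$ and weights of total $W$, we can find in linear time either a part of weight more than $2W/3$, or a union of parts whose weight lies in $[W/2,\,2W/3]$.
\end{obs}
\begin{proof}
Suppose no part is heavier than $2W/3$. Take a part of weight at least $W/3$ if there is one, and otherwise collect parts until their weight first reaches $W/3$. The set obtained has weight in $[W/3,2W/3]$. Return this set or its complement, whichever is heavier.
\end{proof}

\subsection{Parameters}

The numbers $m$ and $r$ from Theorem~\ref{thm:decomp} stay fixed in all recursive calls. Let $k\ge2$ be the smallest power of $2$ with $k^r\ge m$, and set
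\[L=(r+2)\log k,\qquad \eps=\frac1{100L},\qquad R=\frac L\eps+1.\]
Then $k<2m^{1/r}$, $2^L=k^{r+2}$, and $r+2\le L=O(\log m)$.

The \emph{size} of a graph $(V,E)$ that carries $n\ge1$ terminals, or integral weights of total $n\ge 1$, is $M=|V|+|E|+n$. Every instance that we create has $n\le2^L$ and $M\le(\max\{k,R\}+2)n$. We may therefore assume throughout that $\log M=O(L)$.

\subsection{Ball Growing and Short Paths}

Both lemmas in this subsection are standard; see \cite{LR99} for the first and \cite{Din70,ES81} for the second. We view every edge as a pair of opposite arcs.

\begin{lem}\label{lem:ball}
Let $G$ be a graph with $\vol(G)\le N$, where $N\ge1$, and let $0<\gamma\le1$. Suppose that some of the arcs of $G$ are designated as usable. Given a vertex $v$, let $B_i$ be the set of vertices reachable from $v$ by at most $i$ usable arcs. In time $O(1+\vol_G(B_i))$, we can find a set $B_i$ with $i\le(\log N)/\gamma$, such that at most $\gamma\vol_G(B_i)$ usable arcs leave it.
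\end{lem}
\begin{proof}
Run breadth-first search until the first index $i$ for which at most $\gamma\vol_G(B_i)$ usable arcs leave $B_i$. For $j<i$, the usable arcs leaving $B_j$ come from distinct edges incident to $B_{j+1}\setminus B_j$, so $\vol_G(B_{j+1})>(1+\gamma)\vol_G(B_j)\ge2^\gamma\vol_G(B_j)$. If $i>0$ then $\vol_G(B_0)\ge1$, and hence $2^{\gamma i}\le N$.
\end{proof}

\begin{lem}\label{lem:paths}
Let $G=(V,E)$ be a graph whose arcs have lengths in $\{1,2,\dots\}\cup\{\infty\}$, let some of its vertices be marked as targets, and let $h\ge1$ be an integer. There is a data structure that answers a query $v\in V$ with a simple path of length at most $h$ from $v$ to a target, or with a correct report that no such path exists. Between queries we may unmark targets, increase lengths, and arbitrarily reset the lengths of the arcs opposite to those of the path just returned. An update takes constant time, and $t$ queries take total time $O(h(|V|+|E|+t))$.
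\end{lem}
\begin{proof}
We keep labels $d(u)\in\{0,\dots,h+1\}$, initially $0$, such that targets have label $0$ and $d(u)\le\ell+d(u')$ for every arc $(u,u')$ of length $\ell$. Thus $d(u)$ is at most the distance from $u$ to the targets. An arc is \emph{tight} if equality holds.

To answer a query $v$, we grow a path from $v$ along tight arcs, for as long as $d(v)\le h$. If the last vertex $u$ of the path is a target, we return the path, which is simple and has length $d(v)$. If $u$ is not a target and no tight arc leaves it, we increase $d(u)$ by $1$, and drop $u$ from the path unless $u=v$. By integrality, this preserves the invariant. Once $d(v)=h+1$, we report that no path exists.

Updates preserve the invariant and make no arc tight, because an arc $(u,u')$ opposite to an arc of the returned path has $d(u)<d(u')$. Hence an arc leaving $u$ can only become tight when $d(u)$ grows. By resuming each scan where it last stopped, we scan the arcs leaving $u$ once per value of $d(u)$. Finally, every extension of the path is either undone by a label increase or is part of a returned path.
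\end{proof}

\subsection{The Cut-Matching Game}

In the game of \cite{KKOV07}, the cut player repeatedly names a balanced cut with few edges in a graph $H$, and the matching player adds a large matching across this cut to $H$. We measure the progress of the game by
\[\Pi(H)=\min_{\cQ}\Big(e_H(\cQ)+\sum_{v\in V(H)}\log|\cQ(v)|\Big),\]
where $\cQ$ ranges over the partitions of $V(H)$, and $\cQ(v)$ is the part containing $v$. This is a combinatorial substitute for the entropy potential of \cite{KKOV07}, modeled on the usual charging argument for recursive partitioning \cite{KVV04}. It is only used in the analysis. If $H$ has $s$ vertices, then the partition with a single part shows that $0\le\Pi(H)\le s\log s$.

\begin{lem}\label{lem:game}
Let $D\subseteq V(H)$, and let $H'$ be obtained from $H$ by adding a matching $F$ between $D$ and $V(H)\setminus D$. Then $\Pi(H')\ge\Pi(H)+|F|-\delta_H(D)$.
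\end{lem}
\begin{proof}
Let $\cQ$ attain $\Pi(H')$, and let $t$ edges of $F$ lie inside parts of $\cQ$. Obtain $\cQ'$ by splitting every part along $D$. Then
\[e_H(\cQ')\le e_H(\cQ)+\delta_H(D)=e_{H'}(\cQ)-(|F|-t)+\delta_H(D).\]
Each of the $t$ edges has an endpoint whose part shrinks to at most half its size, and these endpoints are distinct. So $\sum_v\log|\cQ'(v)|\le\sum_v\log|\cQ(v)|-t$. Adding the two inequalities gives $\Pi(H)\le\Pi(H')-|F|+\delta_H(D)$.
\end{proof}

\section{Route, Then Cut: The Matching Player}\label{sec:match}

Let $G$ be a graph with a set $T$ of $n$ terminals. A \emph{request} $(Y,Z,c,\omega)$ consists of sets $Y,Z\subseteq T$ and positive integers $c,\omega$. An \emph{answer} assigns some of the terminals of $Y$ to terminals of $Z$, at most $c$ to each. A terminal of $Z$ is \emph{full} if exactly $c$ terminals are assigned to it. When $y$ is assigned to $z$, we call $(y,z)$ a \emph{routed pair} of weight $\omega$. A vertex set \emph{separates} the pair if exactly one of $y,z$ is placed in it.

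\begin{thm}\label{thm:match}
There is an integer $\kappa=O(L^5)$ for which the following holds. Let $(G,T)$ have size $M$, and let $p\ge1$ be an integer. There is an algorithm that answers, one at a time, any sequence of requests in which every $\omega$ is at most $p$ and $\sum\omega|Y|\le pRn$, and then outputs a partition $\cP$ of $V(G)$, such that:
\begin{enumerate}
\item[(M1)] $e_G(\cP)\le\eps n$;
\item[(M2)] for all $S\subseteq V(G)$, the routed pairs separated by $S$ have total weight at most $p\kappa\cdot\delta_G(S)$; and
\item[(M3)] for every request and every $C\in\cP$, either all terminals of $Y\cap C$ are assigned, or all terminals of $Z\cap C$ are full.
\end{enumerate}
Each answer, and the final partition, is computed in time $O(L^2M^2/n)$.
\end{thm}

\begin{proof}
Set
\[\gamma=\frac{\eps n}{4M},\qquad h=2\left\lceil\frac{\log(4M)}{\gamma}\right\rceil=O\Big(\frac{L^2M}{n}\Big),\qquad \eta=\left\lceil\frac{Rnh}{M}\right\rceil=O(L^4).\]
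Every edge has a length, initially $1$, and a counter, initially $0$. Both are carried over from one request to the next.

\paragraph{Phase 1: Answering the requests.}
Given $(Y,Z,c,\omega)$, we consider the terminals $y\in Y$ in turn, and look for a path of length at most $h$ from $y$ to a terminal $z\in Z$ that is not full. If there is one, we assign $y$ to $z$ and add $\omega$ to the counter of each edge of the path. Whenever the counter of an edge becomes at least $\eta p$, we reset it to $0$ and double the length of the edge. For each request we start a new copy of the data structure from Lemma~\ref{lem:paths}, whose targets are the vertices holding a terminal of $Z$ that is not full. So a request takes time $O(hM)=O(L^2M^2/n)$.

An edge is only used while its length is at most $h$, and hence at no more than $1+\log h$ different lengths. At each of them it carries paths of total weight less than $\eta p+p\le2\eta p$. The path of a pair separated by $S$ contains an edge leaving $S$. So (M2) holds for any $\kappa\ge2\eta(1+\log h)$, and this quantity is $O(L^5)$.

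\paragraph{Phase 2: Computing the partition.}
Let a path of weight $\omega$ pay $\omega\ell/(\eta p)$ to each of its edges, where $\ell$ is the current length of the edge. An edge collects at least $\ell$ while its length is $\ell$ before it is doubled, so the payments cover all increases in length. They amount to at most $pRn\cdot h/(\eta p)\le M$. Therefore the final lengths sum to at most $2M$.

Replace each edge of length $\ell$ by a path of $\ell$ edges, obtaining a graph of volume at most $4M$. While this graph has vertices left, apply Lemma~\ref{lem:ball} to one of them, with the arcs between remaining vertices as the usable arcs, and remove the resulting ball. This takes time $O(M)$, and at most $\gamma\cdot4M=\eps n$ edges join different balls. The partition $\cP$ that the balls induce on $V(G)$ thus satisfies (M1).

Any two vertices of a part $C$ are within distance $h$ under the final lengths, and hence also at all earlier times. If $z\in Z\cap C$ is not full at the end of a request, then every $y\in Y\cap C$ had a path of length at most $h$ to a target when its turn came, and so it was assigned. This proves (M3).
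\end{proof}

\section{Cut or Link: The Cut Player}\label{sec:cut}

For integers $0\le q\le r+2$, let
\[\theta_q=\tfrac23+3q\eps,\qquad \beta_q=(3\kappa/\eps)^q.\]
Since $q\le L$, we have $2/3\le\theta_q\le0.7$. The goal of this section is to prove the following theorem.

\begin{thm}\label{thm:cut}
There is an algorithm, called \CutOrLink, whose input is an integer $0\le q\le r+2$ and a graph $G$ with a set $T$ of $n\le k^q$ terminals, where $n$ is a power of $2$. It returns a set $C\subseteq V(G)$ with $\delta_G(C)\le\eps n$ and $|T\cap C|\ge n/2$, such that:
\begin{itemize}
\item either $|T\cap C|\le\theta_q n$; or
\item $T\cap C$ is $\beta_q$-linked in $G$.
\end{itemize}
On an instance of size $M$, its running time is $kL^{O(q+1)}M^2/n$.
\end{thm}

We use induction on $q$. If $n=1$, we return $C=V(G)$, as a single terminal is $1$-linked. This covers the case $q=0$, and from now on we assume that $n\ge2$.

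\subsection{The Algorithm}

Let $p=\min\{k,n\}$, and split $T$ arbitrarily into \emph{blocks} $T_1,\dots,T_p$ of $s=n/p$ terminals each. Note that $s$ is a power of $2$ and $s\le k^{q-1}$. We start a single copy of the algorithm from Theorem~\ref{thm:match} on $(G,T)$, with parameter $p$, and process the blocks in turn.

To process $T_j$, let $H_j$ be the graph with vertex set $T_j$ and no edges, with one terminal at each vertex. We play at most $R$ rounds. In each round we apply \CutOrLink\ to $H_j$, with parameter $q-1$, and obtain $D\subseteq T_j$ with $|D|\ge s/2$ and $\delta_{H_j}(D)\le\eps s$.
\begin{itemize}
\item If $|D|\le\theta_{q-1}s$, we issue the \emph{matching request} $(T_j\setminus D,\,D,\,1,\,p)$. Its routed pairs form a matching, which we add to $H_j$.
\item Otherwise $D$ is $\beta_{q-1}$-linked in $H_j$. We set $X_j=D$, issue the \emph{final request} $(T,\,X_j,\,3p,\,1)$, and stop processing the block.
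\end{itemize}
If the second case does not occur within $R$ rounds, we simply move on to the next block. Each block contributes at most $R\cdot ps/2+n\le Rn$ to $\sum\omega|Y|$, so Theorem~\ref{thm:match} applies.

After the last block we obtain the partition $\cP$. We apply Observation~\ref{obs:group} to it, weighting each vertex by its number of terminals, and return the resulting set $C$.

\subsection{Correctness}

The set $C$ is a union of parts, so $\delta_G(C)\le\eps n$ by (M1), and it contains at least $n/2$ terminals. Let $X=T\cap C$, and assume that $|X|>\theta_qn$; we must show that $X$ is $\beta_q$-linked. Since $\theta_q\ge2/3$, the set $C$ is a single part of $\cP$, and so (M3) applies to it.

Call a block \emph{good} if $|T_j\cap C|\ge(\theta_q-\eps)s=(\theta_{q-1}+2\eps)s$. The other blocks contain at most $(\theta_q-\eps)n$ terminals of $X$ altogether, so at least $\eps n/s=\eps p$ blocks are good.

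\begin{lem}\label{lem:good}
Every good block issues a final request, and the answer to it assigns every terminal of $X$.
\end{lem}
\begin{proof}
Consider a matching request of a good block $T_j$. Both $D$ and $T_j\setminus D$ have at most $\theta_{q-1}s$ terminals, so each of them has at least $2\eps s$ terminals in $C$. By (M3), the matching has at least $2\eps s$ edges. By Lemma~\ref{lem:game}, $\Pi(H_j)$ then grows by at least $\eps s$. As $R\eps s>Ls\ge s\log s$, this cannot happen in all $R$ rounds, and so the block issues a final request.

Each of $X_j$ and $T_j\cap C$ has more than $2s/3$ terminals, so $|X_j\cap C|>s/3$. Filling all terminals of $X_j\cap C$ would take more than $3p\cdot s/3=n$ terminals, which is impossible. By (M3), every terminal of $X=T\cap C$ is assigned.
\end{proof}

Fix $S\subseteq V(G)$, and let $\mu=\min\{|X\cap S|,|X\setminus S|\}$. For a good block $T_j$, let $a_j$ be the number of edges of $H_j$ separated by $S$, and let $a_j'$ be the number of routed pairs of its final request separated by $S$. Since $X_j$ is $\beta_{q-1}$-linked in $H_j$, one of the sets $S$ and $V(G)\setminus S$, which we call $S_j$, contains at most $\beta_{q-1}a_j$ terminals of $X_j$. By Lemma~\ref{lem:good}, every terminal of $X\cap S_j$ is either assigned to one of these, or belongs to a pair separated by $S$. Hence
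\[\mu\le|X\cap S_j|\le3p\cdot\beta_{q-1}a_j+a'_j\le3\beta_{q-1}(pa_j+a_j').\]
Now $pa_j+a'_j$ is precisely the total weight of the routed pairs of block $T_j$ that $S$ separates. Summing over the good blocks and using (M2), we get
\[\eps p\cdot\mu\le3\beta_{q-1}\cdot p\kappa\cdot\delta_G(S).\]
That is, $\mu\le\beta_q\delta_G(S)$, as required.

\subsection{Running Time}

There are at most $pR$ requests. So we can fix $\lambda=L^{O(1)}$ with $\lambda\ge2R(R+2)^2$, such that the time spent outside the recursive calls is at most $k\lambda M^2/(2n)$. We claim that the total time is at most $k\lambda^{q+1}M^2/n$. There are at most $pR$ recursive calls, each with $s$ terminals and size at most $(R+2)s$. By induction, they take time at most
\[pR\cdot k\lambda^q(R+2)^2s\le k\lambda^{q+1}n/2\le k\lambda^{q+1}M^2/(2n).\]
The claim follows, and the proof of Theorem~\ref{thm:cut} is complete.

\section{Decomposition in the High Conductance Regime}\label{sec:high}

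From now on we write $\beta=\beta_{r+2}$. This is an integer with $1/\eps\le\beta\le L^{O(r)}$. In this section we handle weights that are not much smaller than the degrees.

\begin{thm}\label{thm:high}
Let $G=(V,E)$ be a graph with positive integral weights $w$, such that $w(V)\le2^L$ and $\deg_G(v)\le k\cdot w(v)$ for all $v\in V$. In time $k^3L^{O(r)}w(V)$, we can compute a partition $\cP$ of $V$ with $e_G(\cP)\le w(V)/3$, such that $w+b_A$ is $36\beta$-linked in $G[A]$ for every $A\in\cP$.
\end{thm}

Apart from \CutOrLink, the proof needs a way to turn a linked set into an induced subgraph. We provide it first.

\subsection{Trimming}

\begin{lem}\label{lem:trim}
There is an algorithm, called \Trim, whose input is a graph $G=(V,E)$ and integral weight functions $x\le w$, where $w(V)=n\ge 1$, $x(V)\ge n/3$, and $x$ is $\beta$-linked in $G$. It returns a set $A\subseteq V$ with $\delta_G(A)\le\eps n$ and $w(A)\ge n/6$, such that $w+b_A$ is $36\beta$-linked in $G[A]$. On an instance of size $M$, its running time is $O(\beta LM^2/n)$.
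\end{lem}

\begin{proof}
Let $c=24\beta$, $\gamma=n/(4cM)$ and $h=\lceil\log(2M)/\gamma\rceil$. We maintain a set $A$, initially $V$, and an integral flow, initially zero, in which every edge carries at most $c$ units in one of its two directions. We let $\mass(v)$ be $w(v)$ plus the net flow into $v$. A vertex $v\in A$ has \emph{excess} if $\mass(v)>12x(v)$, and it has \emph{room} if $\mass(v)<12x(v)$. An arc is \emph{residual} if both its endpoints lie in $A$, and the net flow along it is less than $c$.

As long as some $v\in A$ has excess, we perform one of the following two steps.
\begin{itemize}
\item \textbf{(Push)} If some path of at most $h$ residual arcs leads from $v$ to a vertex with room, we send one unit of flow along such a path.
\item \textbf{(Remove)} Otherwise we apply Lemma~\ref{lem:ball} to $v$, with the residual arcs as the usable arcs. We get a set $B\subseteq A$ that contains $v$, contains no vertex with room, and has at most $\gamma\vol_G(B)$ outgoing residual arcs. We raise the net flow on each of these arcs to $c$, and delete $B$ from $A$.
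\end{itemize}
The flow on an edge never changes once an endpoint has left $A$. Hence \emph{every edge between $V\setminus A$ and $A$ carries exactly $c$ units into $A$.}

\paragraph{Running time.}
A vertex that stays in $A$ loses mass only when it has excess, and then only one unit. So the room of a vertex never grows. The total room is initially at most $12n$, and each push uses up one unit, so there are at most $12n$ pushes. There are at most $|V|$ removals, and they take time $O(M)$ in total. We find the paths using Lemma~\ref{lem:paths}: residual arcs have length $1$, the other arcs have length $\infty$, and the targets are the vertices with room. This is allowed, because no new targets appear, and an arc only becomes residual by a push along the opposite arc. The total time is $O(hM)=O(\beta LM^2/n)$.

\paragraph{Weight and boundary of $A$.}
When a set $B$ is found, $\mass(B)\ge12x(B)$. Raising the flows lowers $\mass(B)$ by at most $2c\gamma\vol_G(B)$, and it does not change afterwards. These losses sum to at most $2c\gamma\cdot2M=n$. At the end, therefore,
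\[12x(V\setminus A)-n\le\mass(V\setminus A)=w(V\setminus A)-c\,\delta_G(A),\]
and so $12x(V\setminus A)+c\,\delta_G(A)\le2n$. It follows that $\delta_G(A)\le2n/c\le\eps n$, and that $w(A)\ge x(A)\ge n/3-n/6=n/6$.

\paragraph{Linkedness.}
Consider a partition of $A$ into two sides, with $t$ edges between them, and let $S$ be a side of smaller $x$-weight. Then $x(S)\le x(V\setminus S)$, and so $x(S)\le\beta\delta_G(S)=\beta(t+b_A(S))$. The set $S$ receives $c\,b_A(S)$ units of flow from $V\setminus A$, sends at most $ct$ units to $A\setminus S$, and contains no vertex with excess. Hence
\[w(S)+c\,b_A(S)-ct\le\mass(S)\le12x(S)\le\frac c2\,\big(t+b_A(S)\big).\]
Rearranging gives $w(S)+\frac c2\,b_A(S)\le\frac{3c}2\,t$, and in particular $w(S)+b_A(S)\le36\beta t$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:high}}

We maintain a partition of $V$ into \emph{active} and \emph{finished} sets, starting with the single active set $V$. To process an active set $U$, we give $G[U]$ the weights $w+b_U$, and denote their total by $n(U)$. Let $n'$ be the power of $2$ with $n(U)/2<n'\le n(U)$. We place a set $T$ of $n'$ terminals in $U$, at most $w(v)+b_U(v)$ of them at each vertex $v$, and apply \CutOrLink\ to $(G[U],T)$ with $q=r+2$. Let $C$ be its output.
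\begin{itemize}
\item If $|T\cap C|\le0.7n'$, we replace $U$ by the active sets $C$ and $U\setminus C$. Each of them contains at least $0.3n'\ge0.15n(U)$ terminals.
\item Otherwise $T\cap C$ is $\beta$-linked in $G[U]$, and it has more than $n(U)/3$ terminals. We apply \Trim\ to $G[U]$ with the weights $w+b_U$, letting $x$ count the terminals of $T\cap C$. We replace $U$ by the resulting set $A$, which is finished, and by $U\setminus A$, which is active if it is non-empty.
\end{itemize}
In the second case, every edge leaving $A$ either leaves $U$ or lies in $G[U]$. So Lemma~\ref{lem:trim} says exactly that $w+b_A$ is $36\beta$-linked in $G[A]$, where $b_A$ refers to the whole graph $G$.

In both cases at most $\eps n(U)$ edges are cut. Each new active set $U'$ satisfies $n(U')\le(0.85+\eps)n(U)\le0.86\,n(U)$, and the values $n(U')$ sum to at most $(1+2\eps)n(U)$. In particular $n(U)\le w(V)\le k^{r+2}$ always holds, as \CutOrLink\ requires. Since $0.86^5<1/2$ and $n(U)\ge1$, the recursion has at most $5L$ levels. On each level, the values $n(U)$ sum to at most $(1+2\eps)^{5L}w(V)\le2w(V)$. Hence the total number of edges cut is at most $5L\cdot2\eps w(V)\le w(V)/3$.

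By the assumption on the degrees, the instances created for $U$ have size at most $(k+2)n(U)$. Processing $U$ thus takes time $k^3L^{O(r)}n(U)$, and summing over all levels proves Theorem~\ref{thm:high}.

\section{Reaching the Low Conductance Regime by Contraction}\label{sec:low}

Given a graph $G$ with weights $w$ and a partition $\cP$ of its vertices, we let $G/\cP$ be the graph obtained by contracting each part, keeping parallel edges and discarding loops. The vertex that represents a part $A$ has weight $w(A)$, and we continue to denote the weights by $w$.

\subsection{One Level of Contraction}

The first lemma below finds a partition whose contraction removes most of the edges. The second shows that little is lost when the contraction is undone.

\begin{lem}\label{lem:level}
Let $G=(V,E)$ be a graph with arbitrary weights $w$, where $w(V)<|E|\le m$ and $|V|\le2m$. In time $k^4L^{O(r)}m$, we can compute a partition $\cP$ of $V$ with $e_G(\cP)\le\max\{w(V),|E|/k\}$, such that $w+b_A$ is $36\beta$-linked in $G[A]$ for every $A\in\cP$.
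\end{lem}
\begin{proof}
Isolated vertices become singleton parts, so assume that there are none. Let $\hat G$ be obtained from $G$ by replacing every edge with $k$ parallel copies, and let $\hat w(v)=\lfloor kw(v)\rfloor+\deg_G(v)$. Then $\hat w\ge kw$, $\deg_{\hat G}(v)\le k\hat w(v)$, and
\[\hat w(V)\le kw(V)+2|E|\le2km\le k^{r+2}=2^L.\]
We apply Theorem~\ref{thm:high} to $(\hat G,\hat w)$. The resulting partition satisfies
\[e_G(\cP)\le\frac{\hat w(V)}{3k}\le\frac{w(V)+2|E|/k}{3}\le\max\{w(V),|E|/k\}.\]
For each part $A$, the function $kw+kb_A\le\hat w+kb_A$ is $36\beta$-linked in $\hat G[A]$, where $b_A$ refers to $G$. Dividing the weights and the cut sizes by $k$ proves the lemma.
\end{proof}

\begin{lem}[cf.\ \cite{GRST21}]\label{lem:uncontract}
Let $\cP$ be a partition of $V(G)$, such that $w+b_A$ is $\sigma$-linked in $G[A]$ for every $A\in\cP$. Let $U$ be a union of parts, and suppose that $w$ is $\tau$-linked in the subgraph of $G/\cP$ induced by these parts, where $\tau\ge1$. Then $w$ is $(1+\sigma)\tau$-linked in $G[U]$.
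\end{lem}
\begin{proof}
For $S\subseteq U$, write $\delta(S)=\delta_{G[U]}(S)$ and $\mu(S)=\min\{w(S),w(U\setminus S)\}$. For a vertex $v$ in a part $A$, write $b(v)=b_A(v)$.

Fix $S\subseteq U$. In every part $A\subseteq U$, choose whichever of $A\cap S$ and $A\setminus S$ has the smaller $(w+b)$-weight, and let $Z$ be the union of the chosen sets. The graphs $G[A]$ are edge-disjoint, so $w(Z)+b(Z)\le\sigma\delta(S)$. Moving each vertex of $Z$ to the other side of the cut turns $S$ into a union $S'$ of parts, for which $\mu(S')\le\tau\delta(S')$ by assumption. An edge cut by $S'$ joins different parts, and it is either cut by $S$ or has an endpoint in $Z$. Thus $\delta(S')\le\delta(S)+b(Z)$, and
\[\mu(S)\le\mu(S')+w(Z)\le\tau\big(\delta(S)+b(Z)+w(Z)\big)\le(1+\sigma)\tau\,\delta(S).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decomp}}

Let $G_0=G$ and $W=w(V)$. As long as $G_i$ has more than $W$ edges, we compute a partition $\cP_i$ of its vertices using Lemma~\ref{lem:level}, and set $G_{i+1}=G_i/\cP_i$. By induction, $|E(G_i)|\le\max\{W,m/k^i\}$. Since $m/k^{r+1}<1$, the process stops at a graph $G_t$ with $t\le r+1$. The total time is $(r+1)k^4L^{O(r)}m=m^{1+4/r}(\log m)^{O(r)}$.

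We return the partition of $V$ into the sets represented by the vertices of $G_t$. The edges joining different parts are the edges of $G_t$, so there are at most $W$ of them. Fix a vertex of $G_t$, and let $U_i\subseteq V(G_i)$ be the set of vertices that are contracted into it. The graph $G_t[U_t]$ has a single vertex, so $w$ is $1$-linked in it. Applying Lemma~\ref{lem:uncontract} for $i=t-1,\dots,0$, we get that $w$ is $(1+36\beta)^{t-i}$-linked in $G_i[U_i]$. The theorem follows, with
\[\alpha_r=(1+36\beta)^{r+1}=L^{O(r^2)}=(\log m)^{O(r^2)}.\]

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

We apply Theorem~\ref{thm:decomp} with the weights $w(v)=\alpha_r\phi\deg_G(v)$. At most $\alpha_r\phi\vol(G)$ edges join different parts. Moreover, for every part $A$ and every $S\subseteq A$,
\[\delta_{G[A]}(S)\ge\phi\cdot\min\{\vol_G(S),\vol_G(A\setminus S)\}.\]
Degrees in $G[A]$ are at most those in $G$, so $G[A]$ has conductance at least $\phi$. We now use Observation~\ref{obs:group}, with the degrees as weights. A part of volume more than $2\vol(G)/3$ is a solution of type (Prune), and a union of parts whose volume lies in $[\vol(G)/2,\,2\vol(G)/3]$ is a solution of type (Cut).

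We have obtained a $(\log m)^{O(r^2)}$-approximate solution, which is the form of the result that is established in \cite[Section 7.3]{CGL}. It remains to normalize the exponent. Let $c_0\ge1$ be a constant with $\alpha_r\le(\log m)^{(c_0r)^2}$ for all $r$. If $r\ge c_0$, we run the algorithm with the integer $\lfloor r/c_0\rfloor\ge r/(2c_0)$ in place of $r$. This gives the factor $(\log m)^{r^2}$ in time $m^{1+O(1/r)}(\log m)^{O(r)}$.

If $r<c_0$, or if $m$ is bounded by a constant, then Theorem~\ref{thm:main} allows any fixed polynomial running time, and it is classical. Take a polynomial-time $\rho$-approximation algorithm for minimum conductance with $\rho\le(\log m)^{r^2}$.\footnote{For bounded $m\ge 2$ use exhaustive search, and for $m=1$ return $A=V$. For large $m$, the $O(\log m)$-approximation of \cite{LR99} suffices when $r\ge2$. For $1\le r<2$, use the $O(\sqrt{\log m})$-approximation of \cite{ARV09}, in the deterministic polynomial-time form in which it is quoted in \cite[Section 1.2]{CGL}. These results are used nowhere else.} Start with $A=V$, and while $\vol_G(A)>2\vol(G)/3$, run this algorithm on $G[A]$. If the cut it returns has conductance at least $\rho\phi$, then stop, as (Prune) holds. Otherwise delete from $A$ the side of smaller volume in $G$; this cuts at most $\rho\phi$ edges per unit of deleted volume. If the loop runs to its end, then $\vol(G)/3<\vol_G(A)\le2\vol(G)/3$, and (Cut) holds. This completes the proof of Theorem~\ref{thm:main}.

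\section{Open Problems}\label{sec:open}

The exponent $r^2$ in our proof has a single source: each of the $r+1$ contractions loses the factor $\beta=(\log m)^{O(r)}$ of the cut player. Can these losses be kept from multiplying, so as to give a $(\log m)^{O(r)}$-approximation by an equally short argument? It would also be interesting to find an elementary proof of the polylogarithmic approximation factor of \cite{Chu23}.

\end{document}
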